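Claude

*Autonomous unpublished manuscript*

# Kac–Peterson, Jensen, and the $\mathcal{ADE}_7$-type Invariants of $A_r^{(1)}$

**1. Introduction: Modular invariants with a simple current vacuum.** The modular group acts on the level $k$ characters of $A_r^{(1)}$ through the Kac–Peterson matrices $S$ and $T$. Their rows and columns are indexed by highest weights, and we write $0$ for the vacuum weight $k\Lambda_0$. A *physical invariant* is a matrix $M$ of non-negative integers which commutes with $S$ and $T$ and has $M_{00}=1$. These are the candidates for partition functions of Wess–Zumino–Witten models. We call $M$ an *$\mathcal{ADE}_7$-type invariant* if its vacuum row and column are supported on the images of $0$ under the symmetries of the extended Dynkin diagram.

Gannon [8] classified these for all $r$ and $k$, following the classifications for $r=1$ [3], for $r=2$ [10], and for permutation matrices [11]. His proof uses Perron–Frobenius theory, fusion-generators, and long estimates of q-dimensions finished by computer. We know of no other proof. The categorical analogue was obtained by Edie-Michell [5] (see also [6]), again through dimension inequalities and a computer search.

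This paper gives a proof with no asymptotic estimates and no computer. It has three ingredients.

- $M$ defines a Markov operator on the fusion algebra. Jensen's inequality for this operator replaces Perron–Frobenius theory.
- Applied to the adjoint character, the same inequality shows that the adjoint weight is coupled either to itself or to a weight with equal, equally spaced Dynkin labels. The seven exceptional pairs $(r,k)$ follow quickly.
- One induction on Young diagrams shows that a few weights generate the rest, if $T$ may be used along with multiplication.

The list in [8] needs one correction. At $(r,k)=(8,3)$ there are four exceptional invariants of this type, of which [8] and [9] record two (see Remark 2.1).

Several steps come from earlier work. Lemma 3.1 is Gannon's, Lemmas 3.2(c) and 3.3 are forms of his Perron–Frobenius lemmas, and Lemma 4.1 adapts the arithmetic of his Proposition 4.2. All are proved here. It was also his idea to begin with the adjoint weight and to separate fusion products by norms, and the weights $\beta$ and $\kappa_b$ below are among his generators. The fact that the fixed functions of a Markov operator form an algebra is classical (compare [4]). Writing $\mathcal E_7$ as $\mathcal D_{10}$ minus a square goes back to [14].

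Section 2 states the theorem, and section 3 introduces the Markov operator. Section 4 reduces the non-exceptional case to two propositions, proved in sections 5 and 6. Section 7 treats the seven exceptional pairs.

**2. The list of invariants.** Put $N=r+1$ and $n=N+k$. The set $P$ of weights consists of all $\lambda=\sum\lambda_i\Lambda_i$ with non-negative integer labels $\lambda_0,\dots,\lambda_{N-1}$ of sum $k$. We often omit the multiple of $\Lambda_0$. With indices mod $N$, define
$$(J\lambda)_i=\lambda_{i-1},\qquad (C\lambda)_i=\lambda_{-i},\qquad t(\lambda)=\sum_{j=1}^{N-1} j\lambda_j .$$
Then $t(J\lambda)\equiv t(\lambda)+k \pmod N$. We also write $J$ and $C$ for the permutation matrices. The weights $J^a\lambda$ are the *rotations* of $\lambda$, and $\lambda$ is a *root weight* if $N\mid t(\lambda)$. Three root weights will recur:
$$\theta=\Lambda_1+\Lambda_{N-1}\ \ (k\ge2),\qquad \kappa=2\Lambda_1+\Lambda_{N-2}\ \ (N,k\ge3),\qquad \beta=\Lambda_2+\Lambda_{N-2}\ \ (N\ge4,\ k\ge2).$$

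For $d\mid N$ let $\mathcal J_d=\langle J^d\rangle$. Let $k'=n$ if $kN$ is odd, and $k'=k$ otherwise. When $k'd$ is even, the matrix
$$I[\mathcal J_d]_{\lambda\mu}=\#\{x\in d\mathbb Z/N\mathbb Z:\ \mu=J^x\lambda,\ \ t(\lambda)+k'x/2\equiv0 \ ({\rm mod}\ N/d)\}\tag{2.1}$$
is a physical invariant [15]. It is visibly of $\mathcal{ADE}_7$-type.

**Theorem 2.1.** *The $\mathcal{ADE}_7$-type invariants of $A_r^{(1)}$ at level $k$ are exactly the following:*

- *$C^c\cdot I[\mathcal J_d]$, for all $r,k\ge1$, where $c=0,1$, $d\mid N$ and $k'd$ is even;*
- *$\mathcal E^{(r,k)}$, for $(r,k)=(1,16),(3,8),(4,5),(7,4)$;*
- *$\mathcal E^{(r,k)}$ and $C\cdot\mathcal E^{(r,k)}$, for $(r,k)=(2,9),(8,3),(15,2)$;*
- *$\frac12 I[\mathcal J_4]\cdot\mathcal E^{(15,2)}$;*
- *$\frac13 I[\mathcal J_1]\cdot\mathcal E^{(8,3)}$ and $\frac13C\cdot I[\mathcal J_1]\cdot\mathcal E^{(8,3)}$.*

To define the exceptionals, let $g=\min(N,k)$ and $Z=\mathcal J_{N/g}$, and let $[\lambda]$ be the indicator vector of the orbit $Z\lambda$. Take the following root weights.

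| $(r,k)$ | $(1,16)$ | $(2,9)$ | $(3,8)$ | $(4,5)$ | $(7,4)$ | $(8,3)$ | $(15,2)$ |
|---|---|---|---|---|---|---|---|
| $\varphi$ | $(8,8)$ | $333$ | $4040$ | $11111$ | $20002000$ | $100100100$ | $\Lambda_4+\Lambda_{12}$ |
| $\psi$ | | | $2222$ | | $01010101$ | | |

Then
$$\mathcal E^{(r,k)}=I[\mathcal J_{N/g}]-\sum_{x=0}^{N/g-1}\sum_v\,(J^xv)(J^xv)^T.\tag{2.2}$$
Here $v$ takes the value $[\theta]-[\varphi]$, and for $g=4$ also the values $[\kappa]-[\psi]$ and $[C\kappa]-[\psi]$. Expanding (2.2) gives the matrices so named in [8]. They were found in [3,7,8,14,16].

*Remark 2.1.* The last line of the theorem is missing from [8]. The four exceptionals at $(8,3)$ are distinct, because their entries $(M_{J0,J0},M_{\kappa\kappa})$ are $(1,1),(0,0),(0,1),(1,0)$ in the order listed. Section 7.8 of [8] rejects the fourth on the ground that $M-\mathcal E^{(8,3)}+I[\mathcal J_3]$ would contradict the non-exceptional classification. That matrix is in fact $C\cdot I[\mathcal J_1]$, so there is no contradiction.

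From now on we label cases by $(N,k)$.

**3. Kac–Peterson, Markov and Jensen.** We first recall the standard facts about $S$ and $T$ [12,13]. Both are unitary and symmetric, and $S^2=C$.

View weights in $\mathbb R^N/\mathbb R(1,\dots,1)$, with $\Lambda_j=\varepsilon_1+\dots+\varepsilon_j$ and $\rho=\sum\Lambda_j$. Let $x_1>\dots>x_N$ be the coordinates of $\lambda+\rho$, normalised to have sum $0$. Then $x_1-x_N<n$, so the numbers $z_i(\lambda)=e^{-2\pi i x_i/n}$ are $N$ distinct vertices of a regular $n$-gon. They are consecutive vertices exactly when $\lambda$ is a rotation of $0$. Put
$$c(\lambda)=\tfrac12\bigl(|\lambda+\rho|^2-|\rho|^2\bigr),\qquad \Delta(\lambda)=\prod_{i<j}|z_i-z_j|,\qquad \omega=e^{2\pi i/N},\qquad h_a=\frac{ka(N-a)}{2N}.$$
The matrix $T$ is diagonal, with $T_{\lambda\lambda}=T_{00}\,e^{2\pi i c(\lambda)/n}$, and
$$S_{0\lambda}=\Delta(\lambda)\big/\sqrt{Nn^{N-1}},\qquad S_{J\lambda,\mu}=\omega^{t(\mu)}S_{\lambda\mu},\tag{3.1a}$$
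$$c(J^a\lambda)/n\equiv c(\lambda)/n+h_a-a\,t(\lambda)/N\pmod 1.\tag{3.1b}$$

The ratio $\chi_\lambda(\mu)=S_{\lambda\mu}/S_{0\mu}$ is the Weyl character of $\lambda$ evaluated at $z(\mu)$. For example, $\chi_\theta=|\sum z_i|^2-1$. The $\chi_\lambda$ form a basis of the functions on $P$, orthonormal for the measure $S_{0\mu}^2$. We have $\overline{\chi_\lambda}=\chi_{C\lambda}$, and the structure constants of this basis are non-negative integers [2].

By *sector $t$* we mean the span of the $\chi_\lambda$ with $t(\lambda)\equiv t \pmod N$. It consists of all $f$ with $f(J\mu)=\omega^tf(\mu)$.

Let $p(\lambda)$ be the number of nonzero labels of $\lambda$. Weyl's formula gives Pieri's rule (3.2a), and (3.2b) follows from it. In both, terms outside $P$ are dropped.
$$\chi_{\Lambda_j}\chi_\lambda=\sum_{i_1<\dots<i_j}\chi_{\lambda+\varepsilon_{i_1}+\dots+\varepsilon_{i_j}},\tag{3.2a}$$
$$\chi_\theta\chi_\lambda=(p(\lambda)-1)\chi_\lambda+\sum_{i\ne j}\chi_{\lambda+\varepsilon_i-\varepsilon_j},\qquad c(\lambda+\varepsilon_i-\varepsilon_j)=c(\lambda)+x_i-x_j+1.\tag{3.2b}$$
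In particular,
$$\chi_\theta^2=1+(p(\theta)-1)\chi_\theta+\chi_\beta+\chi_\kappa+\chi_{C\kappa}+\chi_{2\theta}.\tag{3.3}$$
Weights that do not exist are omitted, and $2\theta$ needs $k\ge4$. The values of $c$ on these six terms are $0,\ N,\ 2N-2,\ 2N,\ 2N,\ 2N+2$.

Fix an $\mathcal{ADE}_7$-type invariant $M$. Then $M^T$ and $CM=MC$ are also such invariants. We say that $\lambda$ is *coupled* to $\mu$ if $M_{\lambda\mu}\neq0$. This forces $c(\lambda)\equiv c(\mu)\pmod n$.

**Lemma 3.1.** (a) *The entry $M_{J^a0,J^b0}$ is $0$ or $1$. It is $1$ exactly when $a\,t(\lambda)\equiv b\,t(\mu) \pmod N$ for all coupled $\lambda,\mu$. In that case $M_{J^a\lambda,J^b\mu}=M_{\lambda\mu}$ for all $\lambda,\mu$.*

(b) *There is a divisor $m$ of $N$ such that row $0$ and column $0$ of $M$ are both the indicator of $\mathcal J0$, where $\mathcal J=\mathcal J_{N/m}$. Let $L=\{\lambda: m\mid t(\lambda)\}$. Then $M$ vanishes outside $L\times L$, and*
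$$\sum_\mu M_{\lambda\mu}S_{0\mu}=\sum_\mu M_{\mu\lambda}S_{0\mu}=mS_{0\lambda}\qquad(\lambda\in L).\tag{3.4}$$

*Proof.* From $M=SMS^\dagger$ we get
$$M_{J^a\lambda,J^b\mu}=\sum_{\gamma,\delta}\omega^{a\,t(\gamma)-b\,t(\delta)}S_{\lambda\gamma}M_{\gamma\delta}\overline{S_{\mu\delta}}.$$
For $\lambda=\mu=0$ the moduli of the terms add up to $M_{00}=1$. This gives (a).

By (a), the supports of row $0$ and column $0$ correspond to subgroups of the cyclic group $\langle J\rangle$. These have the same order, since $(SM)_{00}=(MS)_{00}$, so they coincide. The support statement now follows from (a). Equation (3.4) is given by the $(\lambda,0)$ and $(0,\lambda)$ entries of $MS=SM$. ∎

It follows that $h_{N/m}\in\mathbb Z$, that $L$ is $\mathcal J$-stable, and that $T$ is constant on each $\mathcal J$-orbit in $L$. Let $s_\lambda$ be the order of the stabiliser of $\lambda$ in $\mathcal J$, and call $\lambda$ *free* if $s_\lambda=1$. The stabiliser permutes the nodes freely, so $s_\lambda$ divides $N$, $k$ and $p(\lambda)$.

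For functions on $L$ define
$$\langle f,f'\rangle=m\sum_{\mu\in L}S_{0\mu}^2f(\mu)\overline{f'(\mu)},\qquad (Uf)(\lambda)=\sum_{\mu}\frac{M_{\lambda\mu}S_{0\mu}}{mS_{0\lambda}}\,f(\mu).$$
We apply these to functions on $P$ by restriction. The sum $\sum_{K\in\mathcal J}\chi_{K0}$ is $m$ times the indicator of $L$, so
$$\langle\chi_\lambda,\chi_\mu\rangle=\#\{K\in\mathcal J:K\lambda=\mu\}\qquad(\lambda,\mu\in P).\tag{3.5}$$
Let $D$ be the matrix with these entries on $L\times L$ and zeros elsewhere.

**Lemma 3.2.** (a) *We have $\langle U\chi_\lambda,\chi_\mu\rangle=M_{\mu\lambda}$. With $\nu$ running over representatives of the $\mathcal J$-orbits,*
$$U\chi_\lambda=\sum_{\nu}\frac{M_{\nu\lambda}}{s_\nu}\,\chi_\nu.\tag{3.6}$$

(b) *For every $f$, we have $\langle Uf,1\rangle=\langle f,1\rangle$, and $|Uf|^2\le U(|f|^2)$ pointwise.*

(c) *If $\lambda,\mu$ are free and $M_{\mu\lambda}\ne0$, then $U\chi_\lambda=\chi_\mu$ and $\Delta(\lambda)=\Delta(\mu)$.*

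*Proof.* The relation $MS=SM$ says that $U\chi_\lambda=\frac1m\sum_{\nu\in P}M_{\nu\lambda}\chi_\nu$ on $L$. On $L$, the function $\chi_\nu$ depends only on $\mathcal J\nu$. This gives (a).

By (3.4), $Uf(\lambda)$ is an average of values of $f$, and $U$ preserves the measure. So (b) is Jensen's inequality.

In (c), part (b) gives $\sum_\nu M_{\nu\lambda}^2/s_\nu=\|U\chi_\lambda\|^2\le\|\chi_\lambda\|^2=1$. Hence (3.6) has the single term $\chi_\mu$, and (3.4) gives $\Delta(\lambda)=\Delta(\mu)$. ∎

Call a space of functions *$T$-stable* if, whenever it contains $\sum a_\lambda\chi_\lambda$, it contains the partial sum over each class of $c(\lambda)$ mod $n$. Let $A$ be the set of $f=\sum_{\lambda\in L}a_\lambda\chi_\lambda$ such that $Uf=f$ on $L$. By Lemma 3.2(a), this condition is equivalent to $Ma=Da$.

**Lemma 3.3.** *A function $f=\sum_{\lambda\in L}a_\lambda\chi_\lambda$ lies in $A$ exactly when $f(\lambda)=f(\mu)$ for all coupled $\lambda,\mu$. The space $A$ is a $T$-stable unital algebra, closed under complex conjugation.*

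*Proof.* If $Uf=f$, then $|f|^2\le U(|f|^2)$, and the two sides have the same integral. So Jensen's inequality is an equality at each $\lambda\in L$. This means that $f$ is constant on the support of row $\lambda$, with value $Uf(\lambda)=f(\lambda)$. The converse is clear, and so are the algebraic properties. Finally, $T$ commutes with both $M$ and $D$. ∎

We will use two consequences repeatedly. If $\lambda$ is free and $M_{\lambda\lambda}\ne0$, then $\chi_\lambda\in A$. If $\chi_\lambda+\chi_\mu\in A$, then column $\lambda$ of $M$ is supported on $\mathcal J\lambda\cup\mathcal J\mu$.

*Remark 3.1.* The weight $\theta$ is free unless $(N,k,m)$ is $(2,4,2)$, $(3,3,3)$ or $(4,2,2)$. In these cases the values of $c/n$ mod $1$ on the $\mathcal J$-orbits in $L$ are respectively
$$0,\tfrac13;\qquad 0,\tfrac12;\qquad 0,\tfrac23,\tfrac34,\tfrac5{12}.$$
They are distinct, so $M=D$ by (3.4).

**4. The proof of the Theorem.** The next two propositions are numbered by the sections in which they are proved.

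**Proposition 5.1.** *Suppose that $k\ge2$ and $M_{\theta\theta}=0$. Then $(N,k)$ or $(k,N)$ is one of $(2,16),(3,9),(4,8),(5,5)$. Column $\theta$ of $M$ is the indicator of one orbit $\mathcal J\nu$, with $s_\nu\ge2$.*

For even $N\ge4$ and $k\ge2$, put $\eta=\Lambda_1+\Lambda_{N/2-1}$. No nontrivial rotation fixes $\eta$ or $\kappa$.

**Proposition 6.1.** *Let $A$ be a $T$-stable unital algebra of functions on $P$, closed under complex conjugation, which contains $\chi_\theta$ and $\chi_\kappa$ whenever these weights exist. Let $0\le t<N$. Suppose that $\chi_{\Lambda_t}\in A$, and also that $\chi_\eta\in A$ if $t=N/2$ and $\eta$ exists. Then $A$ contains sector $t$.*

We also need to recognise the matrices (2.1).

**Lemma 4.1.** *Suppose that $h_a\equiv am/N \pmod 1$ for all $a$ in some class mod $N/m$. Put $d=\gcd(a,N/m)$ and $\sigma\lambda=J^{a\,t(\lambda)/m}\lambda$. Then $k'd$ is even, and $\sigma$ permutes the $\mathcal J$-orbits in $L$. The rows of $I[\mathcal J_d]$ outside $L$ vanish, and $I[\mathcal J_d]_{\lambda\mu}=D_{\sigma\lambda,\mu}$ for $\lambda\in L$. In particular, $D=I[\mathcal J_{N/m}]$.*

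*Proof.* Choose $a$ in its class with $\gcd(a,N)=d$. If $k'$ is odd, then $k$ is odd and $N$ is even, and $Nh_a\in\mathbb Z$ makes $a$ even. So $k'd$ is always even, and $Nh_a\equiv-k'a^2/2\pmod N$. The hypothesis now reads $k'a/2\equiv-m\pmod{N/d}$.

Put $x=ja$ in (2.1). The condition there becomes $t(\lambda)\equiv jm\pmod{N/d}$. This says that $\lambda\in L$ and $x\equiv a\,t(\lambda)/m\pmod{N/m}$. Lemma 3.1, applied to $I[\mathcal J_d]$, shows that $\sigma$ maps the set of orbits in $L$ onto itself. ∎

**Proposition 4.2.** *If $k=1$ or $M_{\theta\theta}\ne0$, then $M=C^c\cdot I[\mathcal J_d]$ for some $c$ and $d$.*

*Proof.* We may exclude the three cases of Remark 3.1. Then $\chi_\theta\in A$ when $k\ge2$.

*Sector $0$.* If $\kappa$ exists, then (3.3) and $T$-stability give $\chi_\kappa+\chi_{C\kappa}\in A$. After replacing $M$ by $CM$ if necessary, we have $M_{\kappa\kappa}\ne0$, so $\chi_\kappa\in A$. By Proposition 6.1, $A$ contains sector $0$, which consists of all rotation-invariant functions. By Lemma 3.3, each weight is therefore coupled only to its rotations.

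*Normalisation.* The weight $\Lambda_m$ (read $0$ if $m=N$) is free. Otherwise $k=2$ and $N=2m\ge4$, and $h_2\in\mathbb Z$ gives the excluded case $(4,2,2)$.

This weight is coupled to some $J^a\Lambda_m$. By (3.1b), Lemma 4.1 applies to the class of $a$. The matrix $M'=\frac1mM\cdot I[\mathcal J_d]^T$ has entries $M'_{\lambda\mu}=M_{\lambda,\sigma\mu}$ on $L\times L$. It is an $\mathcal{ADE}_7$-type invariant with the same $m$, and it couples weights only to their rotations. Moreover, $M'=D$ implies $M=I[\mathcal J_d]$.

Replace $M$ by $M'$. Then $A$ contains sector $0$ and $\chi_{\Lambda_m}$, and our aim is to prove $M=D$.

*Sector $m$.* Proposition 6.1 puts sector $m$ in $A$, unless $m=N/2\ge2$, $k\ge 2$ and $\chi_\eta\notin A$. Suppose we are in this case. Then $k\ge3$, since $(4,2,2)$ is excluded.

On the terms $\Lambda_m,\ \eta,\ C\eta,\ \theta+\Lambda_m$ of $\chi_\theta\chi_{\Lambda_m}$, the function $c-c(\Lambda_m)$ takes the values $0,\ m,\ m,\ N+1$. So $\chi_\eta+\chi_{C\eta}\in A$. Since $M_{\eta\eta}=0$ and $\mathcal J=\langle J^2\rangle$, we must have $C\eta=J^x\eta$ with $x$ odd.

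The labels of $\eta$ are then invariant under a reflection with no fixed node, so they occur in equal pairs. Its nonzero labels are $k-2,1,1$ if $N\ge6$, and $k-2,2$ if $N=4$. Hence $N=k=4$. There $C$ fixes $\theta$ and $\Lambda_2$, and $C\kappa=J^2\kappa$. Replacing $M$ by $CM$ thus keeps these three characters in $A$ and adds $\chi_\eta$. So we may always assume that $A$ contains sectors $0$ and $m$.

*The other sectors.* Let $\lambda\in L$ be fixed by no nontrivial rotation. Sector $m$ contains a function with $f(J^x\lambda)=\omega^{mx}$. By Lemma 3.3, $\lambda$ is coupled only to $\mathcal J\lambda$, so $\chi_\lambda\in A$.

This supplies the hypotheses of Proposition 6.1 for every remaining multiple $t$ of $m$, apart from $\chi_{\Lambda_t}\in A$ when $k=2$ and $t=N/2$. In that case $\Lambda_t$ is the only weight of its sector fixed by a nontrivial rotation. It occurs in $\chi_\theta\chi_\eta\in A$, so $\chi_{\Lambda_t}\in A$ as well.

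Thus $\chi_\lambda\in A$ for all $\lambda\in L$, which means $M=D$. ∎

It remains to prove the two propositions, and to find the invariants with $M_{\theta\theta}=0$ at the seven pairs.

**5. The adjoint column.** We prove Proposition 5.1. By Remark 3.1, $\theta$ is free. Multiply $|U\chi_\theta|^2\le U(\chi_\theta^2)$ by $|\chi_\gamma|^2$ and integrate:
$$\|\chi_\gamma\,U\chi_\theta\|^2\le\bigl\langle U(\chi_\theta^2),|\chi_\gamma|^2\bigr\rangle.\tag{5.1}$$
We use this for $\gamma=\Lambda_1$ and $\gamma=\Lambda_2$.

*5.1. The shape of the column.* Take $\gamma=\Lambda_1$, so that $|\chi_\gamma|^2=1+\chi_\theta$. No other weight in (3.3) has $c\equiv c(\theta)\pmod n$, and $M_{\theta\theta}=0$. Hence $\langle U(\chi_\theta^2),\chi_\theta\rangle=0$. The right side of (5.1) is therefore $\langle\chi_\theta^2,1\rangle=1$.

Expand the left side by (3.6). All cross terms are non-negative. The product $\chi_{\Lambda_1}\chi_\nu$ has $p(\nu)$ terms, and the stabiliser of $\nu$ permutes them. By (3.5), its squared norm is at least $s_\nu\,p(\nu)$. Therefore
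$$\sum_\nu M_{\nu\theta}^2\,\frac{p(\nu)}{s_\nu}\le1.$$
Each ratio $p(\nu)/s_\nu$ is a positive integer. So exactly one orbit $\mathcal J\nu$ occurs, and it has $M_{\nu\theta}=1$ and $p(\nu)=s_\nu$.

Write $s=s_\nu$. Then $\nu$ has $s$ nonzero labels, all equal to $k/s$ and spaced $N/s$ apart. By (3.6) and (3.4),
$$U\chi_\theta=\chi_\nu/s,\qquad \Delta(\nu)=s\,\Delta(\theta).\tag{5.2}$$

If $s=1$, then $\nu$ is a rotation of $0$, so $\chi_\theta(0)=1$. Since $\chi_\theta(0)\ge4\cos^2(\pi/n)-1$, this forces $N=k=2$. There $T$ has distinct eigenvalues, so $M_{\theta\theta}\ne0$. Hence $s\ge2$.

*5.2. The case $\min(N,k)\le3$.* Here $s=\min(N,k)$. The distances from one vertex of the $n$-gon to all the others have product $n$. It follows that $\Delta$ is $n^{(N-k)/2}$ times the analogous product over the $k$ unoccupied vertices. So we may evaluate (5.2) on whichever of the two sets has $s$ elements.

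For $\nu$ this set is a regular $s$-gon. For $\theta$ it consists of two vertices three steps apart, or of three vertices at intervals of two steps. Thus
$$\sin\frac{3\pi}n=\frac12\quad(s=2),\qquad 8\sin^2\frac{2\pi}n\,\sin\frac{4\pi}n=\sqrt3\quad(s=3).$$
The first equation gives $n=18$. In the second, $3\mid n$, the value $n=6$ fails, and the left side decreases for $n\ge9$. So $n=12$. We obtain $(2,16),(16,2),(3,9),(9,3)$.

*5.3. The case $N,k\ge4$.* If $N=k=4$, then $h_1=\frac32$ forces $s=m=2$. So $\nu$ is $\beta$ or $2\theta$, and neither has $c\equiv c(\theta)$. Hence $(N,k)\ne(4,4)$, and $\beta$ is free.

Take $\gamma=\Lambda_2$, so that $|\chi_\gamma|^2=1+\chi_\theta+\chi_\beta$. We have $M_{\beta0}=0$, because $\beta$ is not a rotation of $0$. The values of $c$ show that $\beta$ is not coupled to $\theta$, $\kappa$, $C\kappa$ or $2\theta$. So the right side of (5.1) is $1+M_{\beta\beta}$.

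By (3.2a), the product $\chi_{\Lambda_2}\chi_\nu$ has $\binom s2+s$ terms if $s<N$, and $\binom s2$ terms if $s=N\ge4$. Both numbers are at least $3s/2$. So the left side of (5.1) is at least $3/2$. Therefore $M_{\beta\beta}\ne0$, and $\chi_\beta\in A$.

Now $\chi_\beta^2\in A$, and by (3.2b) it contains $\chi_\theta$. Thus
$$\langle\chi_\beta^2,\chi_\nu\rangle=\langle U(\chi_\beta^2),\chi_\nu\rangle\ge M_{\nu\theta}=1.$$
We may therefore choose $\nu$ in its orbit so that it occurs in $\chi_\beta^2$, and hence in $|\chi_{\Lambda_2}|^4$. By (3.2a), $\nu$ is then a root weight whose coordinates $\ell_i$, normalised to have sum $0$, satisfy
$$|\ell_i|\le2,\qquad\sum|\ell_i|\le8.$$

These coordinates fall into $N/s$ arithmetic progressions, each with $s$ terms and difference $k/s$. Hence $(Nk/s^2)\lfloor s^2/4\rfloor\le8$. Besides $(4,8)$, $(8,4)$ and $(5,5)$, this leaves three cases. To exclude them, note that $\nu_0=k-(\ell_1-\ell_N)$ is positive when $k>4$.

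- For $(4,6)$, we have $s=2$ and $\nu=3\Lambda_2$. This is not a root weight.
- For $(6,6)$, we have $s=3$ and $\nu=2\Lambda_2+2\Lambda_4$. Then $c(\nu)=24\not\equiv6\pmod{12}$.
- For $(6,4)$, we have $s=2$, and the only root weight of the required shape is $\nu=2\Lambda_3$. Then $c(\nu)=12\not\equiv6\pmod{10}$. ∎

**6. Generating a sector.** We prove Proposition 6.1. Regard $\lambda$ as a Young diagram with $\lambda_j$ columns of height $j$, for $0<j<N$. Adding $\varepsilon_i$ lengthens a column from $i-1$ to $i$. Subtracting $\varepsilon_j$ shortens a column from $j$ to $j-1$. Heights $0$ and $N$ count as no column.

For $\lambda\ne0$, let $a$ and $N-b$ be the heights of its shortest and longest columns, and put $w(\lambda)=\max(a,b)$. Conjugation exchanges $a$ and $b$.

We treat $t=0$ first, and we treat $t$ and $-t$ together. The proof is by induction on $c(\lambda)$, and for equal $c$ on $w(\lambda)$. Diagrams with at most one column are covered by the hypothesis.

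The basic step is as follows. Suppose that $\lambda=\nu+\varepsilon_{i_0}-\varepsilon_{j_0}$, with $\nu\in P$ and $i_0<j_0$. Then $c(\nu)<c(\lambda)$, so $\chi_\theta\chi_\nu\in A$. Keep only the terms with $c\equiv c(\lambda)\pmod n$. Let $x=\nu+\rho$. Since $|x_i-x_j|<n$, equation (3.2b) shows that none of these terms has $c>c(\lambda)$. Those with $c<c(\lambda)$ lie in $A$.

What remains is $\lambda$ together with its *rivals*, the other weights $\nu+\varepsilon_i-\varepsilon_j\in P$ with $x_i-x_j=x_{i_0}-x_{j_0}$. So $\chi_\lambda\in A$ provided every rival has smaller $w$.

Now let $\lambda$ have at least two columns. Form $\nu$ by shortening a shortest column and lengthening a different, longest one. Thus $i_0=a$ and $j_0=N-b+1$. Put
$$\kappa_b=\Lambda_1+\Lambda_{b-1}+\Lambda_{N-b}\qquad(1\le b-1\le N-b).$$
This is a root weight, and $\kappa_2=\kappa$.

*Claim.* Every rival has smaller $w$, unless $\lambda$ or $C\lambda$ is $\eta$, or is of the form $\kappa_b+\lambda'$ with $\lambda'$ dominant.

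By conjugation, it suffices to consider a rival with $i>i_0$ and $j>j_0$. No column of $\nu$ is longer than $j_0$, so $j=N$ and $b\ge2$. The rival therefore has a column of height $N-1$, and its $w$ is the height of its shortest column.

If $a\ge2$, the rival keeps the column of height $a-1$, so its $w$ is smaller.

Let $a=1$. Then $x_1-x_i=x_{j_0}-x_N=b$, that is,
$$(i-1)+\#\{\text{columns of }\nu\text{ of height}<i\}=b.$$
Since $\nu$ has a column of height $i-1$, we get $i\le b$. The rival has a column of height $i$, so its $w$ is smaller unless $i=b$.

If $i=b$, then $\nu$ has exactly one column of height less than $b$, and that height is $b-1$. If this column is an unchanged column of $\lambda$, then $\lambda=\kappa_b+\lambda'$. If it is the lengthened column, then it is the only column of $\nu$ and $b-1=N-b+1$, so $\lambda=\eta$. This proves the claim.

The weights $\eta$ and $\kappa_2$ are covered by the hypothesis. Up to conjugation, two cases remain.

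Suppose that $\lambda=\kappa_b+\lambda'$ with $\lambda'\ne0$. Then $\chi_{\kappa_b}$ and $\chi_{\lambda'}$ already lie in $A$. As Weyl characters, their product is $\chi_\lambda$ plus terms lower in dominance order. These terms belong to $P$ and have smaller $c$. So $\chi_\lambda\in A$.

Finally, suppose that $\lambda=\kappa_b$ with $b\ge3$. Use the basic step with $\nu=\kappa_{b-1}$, $i_0=b-1$ and $j_0=N-b+1$. A rival has $j\ne j_0$ and $j\ne1$. So it has a column of height at least $N-b+1$, and one of height at most $2$. Its $w$ is at most $b-1<w(\lambda)$. ∎

**7. The seven exceptional pairs.** Throughout this section, $(N,k)$ is one of the pairs in Proposition 5.1. Then $g=\gcd(N,k)$, and $Z$ is the group of rotations that preserve the set of root weights.

*7.1. The root weights.* We use rank-level duality [1] in the following form. Transposing Young diagrams and then rotating gives a bijection between the $Z$-orbits of root weights for $(N,k)$ and for $(k,N)$. It preserves orbit sizes, commutes with $C$, and negates $c$ mod $n$. It sends $S_{\lambda\mu}$ to a fixed positive multiple of $\overline{S_{\lambda\mu}}$.

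The bijection matches the orbits named $0,\theta,\varphi,\psi$, and the pair $\kappa,C\kappa$. So we need data only for $N\le k$. Here are the orbits, grouped by the value of $c$ mod $n$, which is shown in bold.

| $(N,k)$ | $Z$-orbits of root weights |
|---|---|
| $(2,16)$ | **0**: $0$; **2**: $\theta,\varphi$; **6**: $(12,4)$; **12**: $(10,6)$ |
| $(3,9)$ | **0**: $0,144$; **3**: $\theta,\varphi$; **6**: $\kappa,C\kappa$; **8**: $522$ |
| $(4,8)$ | **0**: $0,4400,4121$; **3**: $3311$; **4**: $\theta,\varphi$; **6**: $6020,3230$; **8**: $\kappa,C\kappa,\psi$; **10**: $4202$ |
| $(5,5)$ | **0**: $0,\kappa$; **2**: $12002$; **5**: $\theta,\varphi$; **8**: $30110$ |

These account for all $9$, $19$, $43$ and $26$ root weights. Only $\varphi$ and $\psi$ have nontrivial stabilisers. The definition of $\Delta$ and Weyl's formula give the following values.

| $N$ | $\Delta(\theta)$ | $\Delta(\varphi)$ | $\chi_\theta(\theta)$ | $\chi_\theta(\varphi)$ | $\chi_\varphi(\varphi)$ |
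|---|---|---|---|---|---|
| $2$ | $1$ | $2$ | $2$ | $-1$ | $1$ |
| $3$ | $\sqrt3$ | $3\sqrt3$ | $3$ | $-1$ | $1$ |
| $4$ | $2$ | $4$ | $5$ | $-1$ | $4$ |
| $5$ | $5\sqrt5$ | $25\sqrt5$ | $3$ | $-1$ | $-1$ |

For $N=4$ we also need
$$\Delta(\kappa)=4,\quad\Delta(\psi)=16,\quad\chi_\theta(\kappa)=2,\quad\chi_\varphi(\kappa)=-2,\quad\chi_\theta(\psi)=-1,\quad\chi_\varphi(\psi)=1,\tag{7.1a}$$
$$\Delta(4400)=2,\quad\Delta(4121)=3\sqrt3+5,\quad\Delta(6020)=3\sqrt3-3,\quad\Delta(3230)=3\sqrt3+3.\tag{7.1b}$$

*7.2. Reduction to the root weights.* Let $M_{\theta\theta}=0$. Then $m\ge2$ and $h_{N/m}\in\mathbb Z$. So either $m=g$, or $(N,k,m)$ is $(4,8,2)$, $(8,4,2)$ or $(16,2,4)$.

Let $J^b0\in L$. By Proposition 5.1 for $M^T$, row $\theta$ is supported on one $\mathcal J$-orbit. Hence $|U\chi_{J^b0}(\theta)|=1=U\chi_{J^b0}(0)$. For any $\mu$,
$$|\chi_\mu(\theta)|/\chi_\mu(0)=|\chi_\theta(\mu)|/\chi_\theta(0)\le1.$$
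Equality holds only for rotations of $0$, because $\chi_\theta(0)>1$ and $|\sum z_i|$ is largest exactly for consecutive vertices. By (3.6), column $J^b0$ is therefore supported on rotations of $0$.

By Lemma 3.1, $M$ now induces an automorphism of the cyclic group $G=\{J^b:J^b0\in L\}/\mathcal J$, and it preserves $h_b$ mod $1$. We have $|G|\le4$, except for $(16,2,2)$, where $|G|=8$ and $h_b\equiv-b^2/16$. So the automorphism is the identity or inversion. After replacing $M$ by $CM$ if necessary, it is the identity. This replacement can be needed only when $|G|>2$.

Lemma 3.1(a) now applies with $a=b=1$, or with $a=b=2$ in the case $(16,2,4)$. It shows that root weights are coupled only to $\mathcal J$-translates of root weights. For a root weight $\lambda$, equation (3.4) becomes
$$\sum_{\mu\ {\rm root}}M_{\lambda\mu}\Delta(\mu)=\min(m,g)\,\Delta(\lambda).\tag{7.2}$$
If $g\mid m$, every weight of $L$ is obtained from a root weight by a power of $J^b$. Then $M$ is determined by its block of root weights.

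*7.3. Uniqueness.* By Proposition 5.1 and the first table, row $\theta$ and column $\theta$ are each the indicator of the $\mathcal J$-orbit of a weight in $Z\varphi$.

Suppose that $g=4$. Then $U\chi_\theta(\kappa)=\frac12\chi_\varphi(\kappa)=-1$. This number is an average of $\chi_\theta$ over the $Z$-orbits of $\kappa,C\kappa,\psi$, where the values are $2,2,-1$. So $\kappa$ is coupled only to $\psi$, and (7.2) reads $16M_{\kappa\psi}=4m$. Thus $m=4$ and $M_{\kappa\psi}=1$. The same holds for $C\kappa$ and for the columns.

We now have $g\mid m$ in every case. The entries $M_{\varphi\varphi}$ and $M_{\psi\psi}$ are fixed by (7.2). Each remaining orbit is free and shares its class only with free orbits. By Lemma 3.2(c), equation (7.1b) and the known vacuum row and column, it is coupled only to itself. The one exception is that for $g=3$ the orbits of $\kappa$ and $C\kappa$ may be exchanged.

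So there are at most two root blocks when $g=3$, and at most one otherwise. Allowing for the conjugation in 7.2, and for the two values of $m$ at $(16,2)$, we get these bounds on the number of invariants with $M_{\theta\theta}=0$.

| $(N,k)$ | $(2,16)$ | $(3,9)$ | $(4,8)$ | $(5,5)$ | $(8,4)$ | $(9,3)$ | $(16,2)$ |
|---|---|---|---|---|---|---|---|
| at most | $1$ | $2$ | $1$ | $1$ | $1$ | $4$ | $2+1$ |

Theorem 2.1 lists exactly this many exceptionals. They all have $M_{\theta\theta}=0$, and they are distinguished by $m$, $M_{J0,J0}$ and $M_{\kappa\kappa}$. It remains to check that they are invariants.

*7.4. Existence.* By Lemma 4.1, $I[\mathcal J_{N/g}]=\sum s_\lambda[\lambda][\lambda]^T$, summed over the $Z$-orbits with $g\mid t(\lambda)$. So (2.2) has non-negative integer entries and the required vacuum row and column. It commutes with $T$, since each $J^xv$ is an eigenvector of $T$. Only $S$ needs checking.

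First let $N\le k$, and put $v=[\theta]-[\varphi]$. The entries $S_{\lambda\mu}=\chi_\lambda(\mu)S_{0\mu}$ that we need are given by 7.1. For $N=2,3,5$ we find
$$v^TSv=N^2S_{\theta\theta}-2NS_{\theta\varphi}+S_{\varphi\varphi}=N+1=v^Tv.$$
Since $S$ is unitary, $Sv=v$.

For $N=4$, put $v_+=[\kappa]+[C\kappa]-2[\psi]$ and $v_-=[\kappa]-[C\kappa]$. Then
$$v^Tv=6,\qquad v_+^Tv_+=12,\qquad v^TSv=2\sqrt3,\qquad v_+^TSv=4\sqrt3.$$
The projection of $Sv$ to the plane spanned by $v$ and $v_+$ has squared length $\frac{12}6+\frac{48}{12}=6$. So $Sv$ lies in this plane, and since $S^2v=v$, the plane is $S$-stable. The line through $v_-$ is also $S$-stable, because it consists of all $Z$-invariant, $C$-odd vectors supported on root weights. The sum in (2.2) is $6$ times the projection to the plane plus $4$ times the projection to the line.

Thus, for $N\le k$, the sum in (2.2) is a combination of orthogonal projections to $S$-stable spaces $W$, each spanned by real vectors.

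Now let $N>k$. Transport each $W$ by duality, and let $u\in W$. By (3.1a), $Su$ is $J$-invariant and is supported on the weights with $g\mid t$. By duality, its part on the root weights lies in $W$. Hence $Su\in W^+=\bigoplus_{x=0}^{N/g-1}J^xW$. The vector $SJ^xu$ differs from $Su$ by a scalar on each summand, so $W^+$ is $S$-stable. The sum in (2.2) is the same combination of the projections to the spaces $W^+$. So every $\mathcal E^{(r,k)}$ commutes with $S$.

The products in Theorem 2.1 commute with $S$ and $T$ because their factors do. The nonzero rows of $\frac13I[\mathcal J_1]\cdot\mathcal E^{(8,3)}$ have entries $\mathcal E_{\sigma\lambda,\mu}$, where $\sigma\lambda=J^{t(\lambda)/3}\lambda$. Those of $\frac12I[\mathcal J_4]\cdot\mathcal E^{(15,2)}$ have entries $\mathcal E_{\lambda\mu}+\mathcal E_{J^4\lambda,\mu}$. Both matrices are therefore $\mathcal{ADE}_7$-type invariants, and multiplication by $C$ preserves this property. Theorem 2.1 is proved. ∎

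**8. Conclusion.** The main simplification is inequality (5.1). It replaces the comparison of q-dimensions over all ranks and levels by a count of terms in Pieri's rule. What remains of the numerical work is two equations in one variable and the small tables of 7.1.

Apart from standard properties of $S$, $T$ and the fusion rules, we have quoted only the invariance of (2.1) and rank-level duality. The Markov operator and (5.1) make sense for simple current extensions of the other affine algebras. We have not examined whether they are as effective there.
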